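# Amplification and collapse of light in a generalized coupled nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized coupled nonlinear Schrödinger (GCNLS) equation with two independent four wave mixing (FWM) coefficients $b$ and $d$, outside the integrable case $d=b^*$. For every $d\ne b^*$ we prove that the only solutions bounded in $H^1$ for all times are scalar NLS solutions multiplied by a constant vector. Hence every collision of differently polarized bright solitons leads to blow-up in finite or infinite time. In the focusing case with small $|d-b^*|$, we determine the outcome of collisions of any number of solitons: under an explicit condition, one soliton is amplified and collapses at a finite, explicit distance. For two linearly polarized solitons and real $b,d$, exchanging $b$ and $d$ exchanges the amplified soliton and the damped one.

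## 1. Introduction

Two beams sharing a Kerr fibre are modelled, in the simplest integrable case, by the Manakov equation [1]

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0,\qquad \psi=(\psi_1,\psi_2)^T. \tag{1}$$

Its bright solitons change polarization when they collide, and so move energy between the two modes [2,3]. The total power of each soliton, however, is unchanged.

Can a collision raise the power of one chosen soliton? Can the medium decide which one? Radha, Vinayagam and Porsezian [4] addressed such questions with a GCNLS equation having two independent FWM coefficients $b,d$. They proposed a Lax pair, and two-soliton profiles in which exchanging $b$ and $d$ reverses which soliton is enhanced.

For $d=b^*$ this equation is integrable [5] and reduces linearly to Manakov-type systems [6]. Recent work on nondegenerate solitons [7] and on the stability of vector multi-solitons [8] stays within the integrable setting. For $d\neq b^*$ the equation contains a nonlinear gain of indefinite sign. Formal perturbation theory predicts how a weak gain changes a soliton [9,10], and collapse near the NLS limit of the Ginzburg–Landau equation was studied formally in [11]. The closest rigorous results known to us concern one scalar equation with a gain of fixed sign. They give blow-up in finite or infinite time for sub-cubic powers [12], and special solutions that blow up in finite time [13,14].

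In this paper we show that the Lax pair of [4] does not describe the case $d\ne b^*$, and we determine what happens instead. Theorem 1 classifies all bounded solutions, with no restriction on the size of the coefficients or the data. Theorem 2 follows a collision up to a finite-time singularity when $|d-b^*|$ is small. Corollary 2 proves a form of the switching sought in [4], with unbounded gain.

## 2. Mathematical model and Lax pair

The GCNLS equation is

$$i\psi_{jt}+\psi_{jxx}+2\left(a|\psi_1|^2+c|\psi_2|^2+b\psi_1\psi_2^*+d\psi_2\psi_1^*\right)\psi_j=0,\qquad j=1,2, \tag{2}$$

with $x\in\mathbb R$, real $a,c$ and complex $b,d$. Write

$$A=\begin{pmatrix}a&d\\ b&c\end{pmatrix}=H-iG,\qquad h=\psi^\dagger H\psi,\qquad \kappa=\psi^\dagger G\psi,$$

with $H,G$ Hermitian. The eigenvalues of $G$ are $\pm|d-b^*|/2$. Equation (2) becomes

$$\psi_t=i\psi_{xx}+2ih\psi+2\kappa\psi,$$

so $\kappa$ is a gain. We call a vector $p$ *neutral* if $p^\dagger Gp=0$.

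We write $\langle X,Y\rangle=\int X^\dagger Y\,dx$, and $\|\cdot\|$ for the $L^2$ norm. Equation (2) is locally well posed in $H^k$ for $k\ge1$, and a solution continues as long as its $H^1$ norm stays bounded. Identities are derived for smooth solutions and extend by approximation. The letters $C$ and $\alpha$ denote large and small positive constants.

A Lax pair of the type in [4] has the potentials $\psi$ and $\psi^\dagger A$. Zero curvature requires the row $\psi^\dagger A$ to solve the adjoint equation with potential $2(h-i\kappa)$. Conjugating (2) gives the potential $2(h+i\kappa)$ instead, so the two agree only if $\kappa=0$.

The basic identity for general solutions is

$$\kappa_t+2\left(\operatorname{Im}\psi^\dagger G\psi_x\right)_x=4\kappa^2 . \tag{3}$$

Thus $D(t)=\int\kappa\,dx$ satisfies $\dot D=4\int\kappa^2dx$.

**Theorem 1.** *Let $d\ne b^*$, and let $\psi$ be a maximal $H^1$ solution of (2). Exactly one of the following holds.*

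*(i) $\psi=q(x,t)p$, where $p$ is a constant neutral vector and $iq_t+q_{xx}+2(p^\dagger Hp)|q|^2q=0$. Then $\psi$ is global and bounded in $H^1$.*

*(ii) $D$ is strictly increasing. If $D(t_0)\ge0$ for some $t_0$, then either $\psi$ blows up at a finite later time, or*

$$\sup_{t_0\le s\le t}\|\psi(s)\|_{H^1}\ge\alpha(\log t)^{1/4}\quad\text{for all large }t.$$

*If $D(t_0)\le0$, the same holds backward in time.*

*Proof.* We use a theorem of Pineau, Ramos and Taylor [15]. Let $u,v\in C(I;L^2(\mathbb R))$ be mild solutions of $iw_t+w_{xx}=Uw$ on an open interval $I$, with the same real potential $U\in L^1_{\rm loc}(I;L^\infty)$. If $|u|=|v|$ almost everywhere, then $v$ is a constant unimodular multiple of $u$.

Suppose that $D$ is not strictly increasing. Then $\kappa\equiv0$ on some time interval. In an eigenbasis of $G$, the components $u,v$ of $\psi$ satisfy $|u|=|v|$ there, and both solve the linear equation with $U=-2h$. Hence $\psi=qp$ with $p$ neutral on that interval, and by uniqueness at all times. The scalar conservation laws give the bound in (i).

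Suppose now that $D$ is strictly increasing. After a time shift we may assume $D(0)>0$. Assume that $\psi$ exists for all $t\ge0$, fix $t$, and put $K=\sup_{[0,t]}\|\psi\|_{H^1}^2$. We use a cutoff argument in the spirit of [12].

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. By (3), for $0\le s\le t$ and all $\varrho\ge\varrho_0$, where $\varrho_0$ depends only on $\psi(0)$,

$$\int\chi(x/\varrho)\,\kappa(x,s)\,dx\ge\tfrac34D(0)-CKs/\varrho .$$

Take $\varrho=\varrho_0+4CKs/D(0)$. The Cauchy–Schwarz inequality gives $\int\kappa(x,s)^2dx\ge D(0)^2/(16\varrho)$. Integrating in $s$,

$$CK\ge D(t)-D(0)\ge\frac{\alpha}{K}\log(1+\alpha Kt).$$

Since $K\ge\|\psi(0)\|_{H^1}^2>0$, this gives $K^2\ge\alpha\log t$ for large $t$.

Finally, $\psi^*(x,-t)$ solves (2) with coefficients $b^*,d^*$ and has the opposite sign of $\kappa$. This gives the backward statement. ∎

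The bright solitons of (2) are

$$Q=\eta\operatorname{sech}\big(\eta(x-y)\big)e^{i\xi(x-y)}p,\qquad \dot y=2\xi,\qquad \dot p=i(\eta^2+\xi^2)p, \tag{4}$$

where $p^\dagger Ap=1$. In particular, $p$ is neutral.

**Corollary 1.** *Let $d\neq b^*$. Every solitary wave, breather or multi-soliton of (2) that is bounded in $H^1$ has one fixed polarization. Suppose that a solution converges in $H^1$, as $t\to-\infty$, to a sum of solitons with distinct velocities whose polarizations are not all parallel. Then it blows up forward, in finite or infinite time.*

*Proof.* The first claim is immediate from Theorem 1. In the second, the solution is not of type (i) and is bounded in the past, so $D>0$. ∎

In particular, no exact multi-soliton shows the energy exchange proposed in [4] for $b\ne d$.

Incoming solutions as in Corollary 1 exist for two solitons with large wave numbers $\pm s$, by the argument of [16]. Put $\mathcal N(\psi)=2i(\psi^\dagger A\psi)\psi$ and $\|r\|_s=\|r\|+s^{-1}\|r_x\|$. The interaction of $Q_1$ and $Q_2$ is $O(e^{2\alpha st})$ in this norm as $t\to-\infty$. Near $Q_1+Q_2$, the Lipschitz constant of $\mathcal N$ is bounded independently of $s$. Hence, for large $s$ and $t_0$, the map

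$$r\mapsto\int_{-\infty}^te^{i(t-t')\partial_x^2}\big[\mathcal N(Q_1+Q_2+r)-\mathcal N(Q_1)-\mathcal N(Q_2)\big]dt'$$

is a contraction on $\{\|r(t)\|_s\le e^{\alpha st},\ t\le-t_0\}$. At arbitrary speeds one may launch the data $Q_1\pm Q_2$ instead. Then $D(0)=\pm2\operatorname{Re}\langle Q_1,GQ_2\rangle$, which is nonnegative for at least one sign.

From now on we assume that $H$ is positive definite. Replacing $\psi$ by $H^{1/2}\psi$ turns (2) into

$$\psi_t=P\psi+2\epsilon\kappa\psi,\qquad P=P_\psi=i(\partial_x^2+2\psi\psi^\dagger), \tag{5}$$

where now $\kappa=\psi^\dagger\Gamma\psi$, the Hermitian matrix $\Gamma$ has norm one, and $\epsilon\Gamma=H^{-1/2}GH^{-1/2}$. For real $b,d$,

$$\epsilon=\frac{|d-b|}{\sqrt{4ac-(b+d)^2}},\qquad \kappa=2\operatorname{sgn}(d-b)\operatorname{Im}(\psi_1\psi_2^*). \tag{6}$$

Equation (5) is invariant under scaling, translations and Galilean boosts, with $\epsilon$ and $\Gamma$ unchanged.

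In place of the matrix Lax pair we use the operator

$$VY=V_\psi Y=Y_x+\psi\int_{-\infty}^x\psi^\dagger Y,$$

known from the constrained KP hierarchy [17]. Note that $P$ is skew-adjoint, and so is $V-\frac12\psi\langle\psi,\cdot\rangle$.

**Lemma 1.** *If $\psi$ solves (5), then $(\partial_t-P)V=V(\partial_t-P)+\epsilon B$, where*

$$BY=2\kappa\psi\int_{-\infty}^x\psi^\dagger Y+2\psi\int_{-\infty}^x\kappa\,\psi^\dagger Y .$$

*Proof.* Let $\epsilon=0$ and $Y_t=PY$. Then $\varphi=\int_{-\infty}^x\psi^\dagger Y$ satisfies $\varphi_t=i(\psi^\dagger Y_x-\psi_x^\dagger Y)$. Hence

$$(\partial_t-P)(\psi\varphi)=-2i(\psi\psi^\dagger)_xY=-(\partial_t-P)Y_x .$$

So $V$ commutes with $\partial_t-P$. The term $2\epsilon\kappa\psi$ in $\psi_t$ adds $\epsilon B$ to $V_t$. ∎

## 3. Bright solitons and collisional dynamics

In this section a *soliton* is a function (4) with $|p|=1$, and its *free evolution* is the solution (4) of the Manakov equation. We write $g=p^\dagger\Gamma p$, $\zeta=\eta+i\xi$ and $\sigma=\tanh\eta(x-y)$. Direct calculation gives $V_QQ=\zeta Q$.

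Let $\Psi$ be a Manakov $N$-soliton [1,3], with $N\ge2$ and wave numbers $\xi_1<\dots<\xi_N$. As $t\to+\infty$, it approaches in $H^N$ a sum of freely evolving solitons with amplitudes $\eta_j$ and outgoing polarizations $p_j$. The time origin may be placed arbitrarily long before the collision. Put $g_j=p_j^\dagger\Gamma p_j$.

**Theorem 2.** *Suppose that $\max_j g_j\eta_j^2$ is positive and is attained at a single index $J$. Put $\tau_*=3/(16g_J\eta_J^2)$. Let $\psi$ solve (5) with $\|\psi(0)-\Psi(0)\|_{H^N}\le\sqrt\epsilon$. As $\epsilon\to0$, the following hold uniformly in such data.*

*(a) For each $\tau\in(0,\tau_*)$, $\psi(\tau/\epsilon)$ is within $o(1)$ in $H^N$ of a sum of $N$ solitons. These have wave numbers $\xi_j$, polarizations $p_j$ up to phases, centres $(2\xi_j\tau+o(1))/\epsilon$, and amplitudes*

$$\eta_j(\tau)=\eta_j\left(1-\tfrac{16}{3}g_j\eta_j^2\tau\right)^{-1/2}. \tag{7}$$

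*(b) The solution blows up at a finite time $T^*$, and $\epsilon T^*\to\tau_*$. Near $T^*$, the power $\|\psi(t)\|^2$ is comparable to $[\epsilon(T^*-t)]^{-1/2}$.*

The law (7) is the one predicted by formal perturbation theory [9,10]. We prove the theorem in Sections 3.1–3.3.

### 3.1 Estimates near a bright soliton

For nonzero $\psi\in H^1$ define

$$\rho=|\psi|^2,\qquad \eta=\tfrac12\|\psi\|^2,\qquad \xi=\frac{\operatorname{Im}\langle\psi,\psi_x\rangle}{\|\psi\|^2},\qquad F=\int_{-\infty}^x\rho-\eta,$$

$$Z=V\psi-(\eta+i\xi)\psi=\psi_x+(F-i\xi)\psi .$$

Then $Z\perp\psi$, and $Z=0$ for a soliton. Working with such a nonlinear derivative follows an idea used for self-dual equations [18].

Let $y$ be a zero of $F$, and put

$$\delta=\eta^{-3/2}\|Z\|,\qquad \omega=\eta^{-3/2}\big\|e^{-\eta|x-y|/2}Z\big\| .$$

Both quantities are invariant under the symmetries. We say that $\psi$ is *normalized* if $\eta=1$ and $\xi=y=0$.

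**Lemma 2.** *If $\delta$ is small, then $\psi(y)\neq0$. Let $Q[\psi]$ be the soliton with parameters $\eta,\xi,y$ and $p=\psi(y)/|\psi(y)|$. For normalized $\psi$, the difference $r=\psi-Q[\psi]$ satisfies*

$$\|r\|\le\delta+C(\omega+\delta^2),\qquad \|r\|_{H^{k+1}}\le C_k\|Z\|_{H^k},$$

*the second for each $k\ge0$ for which $\|Z\|_{H^k}$ is small.*

*Proof.* The function $f=\rho+F^2-1$ vanishes at $-\infty$, and $f'=2\operatorname{Re}\psi^\dagger Z$. So $|f|\le I:=2\int|\psi||Z|\le C\delta$. In particular $|\psi(0)|^2=1+O(I)$.

The function $u=F-\tanh x$ solves $u'+(F+\tanh x)u=f$ with $u(0)=0$. Since $F$ has the sign of $x$, we get

$$|u(x)|\le I\left|\int_0^x\frac{\cosh s}{\cosh x}\,ds\right|\le I.$$

From $\psi'+\tanh(x)\psi=Z-u\psi$ we obtain

$$\psi(x)=\psi(0)\operatorname{sech}x+\int_0^x\frac{\cosh s}{\cosh x}\,(Z-u\psi)(s)\,ds .$$

The kernel is at most $e^{-|x-s|}(1+e^{-2|s|})$. Young's inequality on each half-line gives $\|r\|\le\delta+\omega+CI$. Thus $\|r\|\le C\delta$, and in turn $I\le C(\omega+\delta^2)$. The higher bounds follow by induction from $r'=-\tanh(x)r+Z-u\psi$ and $u'=\rho-\operatorname{sech}^2x$. ∎

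**Lemma 3.** *Let $\mathcal H=-\partial_x^2$ and $f\in L^2$, or let $\mathcal H=-\partial_x^2-2\operatorname{sech}^2x$ and $f\perp\operatorname{sech}$. For every integer $T\geq1$,*

$$\sum_{k=0}^{T-1}\ \sup_{k\le t\le k+1}\big\|e^{-|x|/4}e^{-it\mathcal H}f\big\|^2\le CT^{1/2}\|f\|^2 .$$

*Proof.* The only bound state of the second operator is $\operatorname{sech}$. Let $\Pi_c$ be the projection onto the continuous subspace. For real potentials $U$ with $(1+x^2)U\in L^1$, one has $\|e^{-it\mathcal H}\Pi_c\|_{L^1\to L^\infty}\le C|t|^{-1/2}$ [19].

Choose any $t_k\in[k,k+1]$ and put $X_k=e^{-|x|/4}e^{-it_k\mathcal H}\Pi_c$. Then $\|X_kX_l^*\|\le C(1+|k-l|)^{-1/2}$, and the Schur test gives the claim. ∎

We also need a corrector for nonresonant forcing. For a polynomial $f$, put $\bar f=\frac12\int f(\tanh x)\operatorname{sech}^2x\,dx$. The equation

$$\phi''+(2\operatorname{sech}^2x-1)\phi=\big(f(\tanh x)-\bar f\,\big)\operatorname{sech}x$$

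has a unique $L^2$ solution $\phi\perp\operatorname{sech}$, because the right side is orthogonal to the kernel. This solution and its derivatives are $O((1+|x|)e^{-|x|})$. For a soliton $Q$ define

$$\Phi=i\eta^{-1}\phi(\eta(x-y))e^{i\xi(x-y)}p.$$

Along the free evolution, $(\partial_t-P_Q)\Phi=(f(\sigma)-\bar f)Q$. Hence, if $(\partial_t-P_\psi)Y=O(\epsilon)$ in $L^2$,

$$\frac{d}{dt}\langle Y,\Phi\rangle=\langle Y,(f(\sigma)-\bar f)Q\rangle+\langle Y,(P_Q-P_\psi)\Phi\rangle+O(\epsilon). \tag{8}$$

The function $\Phi$ is locally Lipschitz in the soliton parameters, also in the norm $\|e^{\eta|x-y|/2}\,\cdot\,\|$.

### 3.2 Collapse of an amplified soliton

Put $\bar g=\int\kappa\big/\!\int\rho$. By Lemma 2, the value $g$ of $Q[\psi]$ equals $\bar g+O(\delta)$.

**Proposition 1.** *For every $\gamma\in(0,1]$ there are $\alpha,C>0$ with the following property. If $0<\epsilon\le\alpha$, $\delta(0)\le\alpha$ and $\bar g(0)\ge\gamma$, then the solution of (5) blows up at a finite time $T^*$. With $\mu_0=\delta(0)+\sqrt\epsilon$, for $0\le t<T^*$,*

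$$\delta(t)\le C\mu_0,\qquad \eta(t)^{-2}=\tfrac{16}{3}\epsilon\,\big(\bar g(0)+O(\mu_0)\big)(T^*-t).$$

*Proof.* **Step 1: a differential inequality.** From (5) and Lemma 2,

$$\dot\eta=2\epsilon\int\kappa\rho=\tfrac83\epsilon\eta^3\big(g+O(\delta)\big),\qquad \dot\xi=\frac{2\epsilon}{\eta}\int\kappa\operatorname{Im}\psi^\dagger Z. \tag{9}$$

Lemma 1 gives

$$(\partial_t-P)Z=\epsilon(2\kappa Z+\mathcal F)-i\dot\xi\psi, \tag{10}$$

where

$$\mathcal F=(2\kappa_x+E)\psi,\qquad E=2\int_{-\infty}^x\kappa\rho-2\int_x^\infty\kappa\rho .$$

For a soliton, $E_Q=4g\eta^3(\sigma-\sigma^3/3)$ and $\mathcal F_Q=\frac83g\eta^3\sigma^3Q$.

Consider an instant at which $\psi=Q+r$ is normalized, with $Q=Q[\psi]$ and $g>0$. Then $\int|\kappa||Z|^2\le C(\omega^2+\delta^3)$. Each term of $\mathcal F-\mathcal F_Q-E_Qr$ is either $O(\delta)$ and exponentially localized, or $O(\delta^2)$ in $L^2$. Its pairing with $Z$ is therefore $O(\delta\omega+\delta^3)$. Since $|E_Q|\le\frac83g$, Lemma 2 gives

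$$2|\langle Z,E_Qr\rangle|\le\tfrac{16}3g\delta^2+C(\delta\omega+\delta^3).$$

Differentiating the factor $\eta^{-3}$ in $\delta^2$ contributes $-8\epsilon g\delta^2+O(\epsilon\delta^3)$. Using $Z\perp\psi$ and undoing the normalization, we obtain

$$\frac{d}{dt}\delta^2\le2\epsilon\eta^{-3}\operatorname{Re}\langle Z,\mathcal F_Q\rangle+\epsilon\eta^2\left[-\tfrac83g\delta^2+C(\delta\omega+\delta^3)\right]. \tag{11}$$

**Step 2: local decay on a window.** Fix a large integer $T$. Constants written $C_T$ may depend on $T$, and the others do not. Put $t_0=0$ and $t_{n+1}=t_n+T\eta(t_n)^{-2}$.

Assume that $\bar g(t_n)\ge3\gamma/4$, and that $\mu=\delta_n+\epsilon$ is small in terms of $T$, where $\delta_n=\delta(t_n)$. Normalize $\psi(t_n)$, so that the window becomes $[0,T]$, and let $Q^0=Q[\psi(0)]$. By Gronwall's inequality, (9) and (10), the solution exists on the window, $g\ge\gamma/2$ there, and

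$$\|\psi-e^{it}Q^0\|_{H^1}\le C_T\mu,\qquad |\eta-1|+|\xi|+|\delta-\delta_n|\le C_T\epsilon .$$

By (10) and Duhamel's formula,

$$\|Z(t)-e^{tP_{Q^0}}Z(0)\|\le C_T(\delta_n^2+\epsilon).$$

The operator $P_{Q^0}$ acts as $i(\partial_x^2+2\operatorname{sech}^2x)$ along $p$, and as $i\partial_x^2$ orthogonally to $p$. Also $|\langle Q^0,Z(0)\rangle|\le C\delta_n^2$, because $Z\perp\psi$. With $\omega_k=\sup_{[k,k+1]}\omega$, Lemma 3 yields

$$\sum_{k<T}\omega_k\le CT^{3/4}\delta_n+C_T(\delta_n^2+\epsilon). \tag{12}$$

**Step 3: control of the shape.** Let $\Phi$ be the corrector of $Q[\psi]$ for $f(\sigma)=\frac83g\eta^3\sigma^3$. Here $\bar f=0$. The quantity $\ell=2\eta^{-3}\operatorname{Re}\langle Z,\Phi\rangle$ is invariant under the symmetries, and $|\ell|\le C\delta$.

On $[k,k+1]$, both $\psi(t)$ and $Q[\psi(t)]$ are within $C\delta_n+C_T\epsilon$ in $H^1$ of the free evolution of $Q[\psi(k)]$. Apply (8) to this free soliton, with $Y=Z$. All errors of size $\delta_n$ are exponentially localized, so

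$$\int_k^{k+1}2\eta^{-3}\operatorname{Re}\langle Z,\mathcal F_Q\rangle\,dt=\ell(k+1)-\ell(k)+O(\delta_n\omega_k)+O_T(\epsilon).$$

Sum over $k$ and use (11) and (12). The quantity $\Lambda_n=(\delta^2-\epsilon\ell)(t_n)$ satisfies

$$\Lambda_{n+1}-\Lambda_n\le\epsilon\left[-\tfrac43\gamma T\delta_n^2+CT^{3/4}\delta_n^2+C_T(\delta_n^3+\epsilon)\right].$$

Take $T$ large and then $\mu$ small. Since $\Lambda_n=\delta_n^2+O(\epsilon)$,

$$\Lambda_{n+1}\le(1-\gamma\epsilon T)\Lambda_n+C_T\epsilon^2 . \tag{13}$$

**Step 4: control of the polarization.** The gain is indefinite, so we must show that $\bar g$ stays positive. Let $\lambda$ be the smaller eigenvalue of $S=\int\psi\psi^\dagger$, and put $\nu^2=\lambda/\|\psi\|^2$. Then $\nu\le C\delta$.

At the start of the window, choose orthonormal eigenvectors $e,e'$ of $S$, with $e$ belonging to $\lambda$. The component $w=e^\dagger\psi$ solves

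$$w_t=iw_{xx}+2i\rho w+2\epsilon\kappa w .$$

Initially $w$ is orthogonal to $e'^\dagger\psi=(e'^\dagger p)\operatorname{sech}x+O(\delta_n)$, where $|e'^\dagger p|\ge\frac12$. Hence $|\langle\operatorname{sech},w(0)\rangle|\le C\delta_n\|w(0)\|$. Duhamel's formula and Lemma 3 give

$$\int_0^T\!\!\int|\kappa||w|^2\le(CT^{1/2}+C_T\mu)\|w(0)\|^2 .$$

Since $\frac d{dt}\|w\|^2=4\epsilon\int\kappa|w|^2$ and $\lambda\le\|w\|^2$, the eigenvalue $\lambda$ grows by a factor at most $1+\epsilon(CT^{1/2}+C_T\mu)$. By (9), the power grows by a factor at least $1+\epsilon(\frac43\gamma T-C_T\mu)$. For $T$ large and $\mu$ small, therefore,

$$\nu(t_{n+1})^2\le(1-\gamma\epsilon T)\,\nu(t_n)^2 . \tag{14}$$

By (3) and (9),

$$\frac{d\bar g}{dt}=\frac{4\epsilon}{\|\psi\|^2}\int\kappa(\kappa-\bar g\rho).$$

Expanding $\psi$ in $e,e'$ gives $\|\kappa-(e'^\dagger\Gamma e')\rho\|_{L^1}\le C\|w\|$, and so $\|\kappa-\bar g\rho\|_{L^1}\le C\|w\|$. Thus $\bar g$ changes by at most $C\epsilon T\nu(t_n)$ on the window.

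**Step 5: iteration.** With $T$ now fixed, (13) gives $\delta_n\le C\mu_0$. By (14), the total change of $\bar g$ is at most $C\nu(0)/\gamma\le C\mu_0$. For small $\alpha$, the assumptions of Step 2 therefore hold for every $n$. Equation (9) becomes

$$\frac{d}{dt}\eta^{-2}=-\tfrac{16}3\epsilon\big(\bar g(0)+O(\mu_0)\big).$$

So $\eta(t_n)$ grows geometrically and $t_n\to T^*<\infty$. Integrating from $t$ to $T^*$ completes the proof. ∎

### 3.3 Collision of $N$ solitons

A *chain* is a sum $R=\sum_jQ_j$ of $N$ solitons with centres $y_1<\dots<y_N$ and minimal gap $L$. Its amplitudes and wave numbers lie in a fixed compact set on which the amplitudes are positive and the wave numbers are distinct.

Let $W=q(V)\psi$ be the component of $V^N\psi$ orthogonal to $\psi,V\psi,\dots,V^{N-1}\psi$. Here $q$ is a monic polynomial of degree $N$.

**Lemma 4.** *Let $R$ be a chain with $L$ large, and let $m=\|\psi-R\|_{H^N}$ be small.*

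*(i) The Gram matrix of $\psi,\dots,V^{N-1}\psi$ is uniformly invertible. Each $Q_j$ lies within $C(m+e^{-\alpha L})$ of their span, and $\|W\|\le C(m+e^{-\alpha L})$.*

*(ii) There is a chain $R'$, with parameters within $C(m+e^{-\alpha L})$ of those of $R$, such that $\|\psi-R'\|_{H^N}\le C(\|W\|+e^{-\alpha L})$.*

*Proof.* (i) Up to $O(e^{-\alpha L})$,

$$V_RQ_j=\zeta_jQ_j+2\eta_j\sum_{l>j}Q_l.$$

Let $\mathsf V$ be this triangular matrix. Forward substitution gives

$$(z-\mathsf V)^{-1}R=\sum_j\frac{\beta_j(z)}{z-\zeta_j}Q_j,\qquad \beta_j(z)=\prod_{l<j}\Big(1+\frac{2\eta_l}{z-\zeta_l}\Big)=\prod_{l<j}\frac{z+\zeta_l^*}{z-\zeta_l}. \tag{15}$$

The last coefficient has $N$ distinct poles, so $R$ is a cyclic vector for $\mathsf V$. The maps $\psi\mapsto V^k\psi$, $k\le N$, are Lipschitz from bounded sets of $H^N$ to $H^{N-k}$. Together with the Cayley–Hamilton theorem, this proves (i). It also shows that the coefficients of $q$ are within $C(m+e^{-\alpha L})$ of those of $\prod_j(z-\zeta_j)$.

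(ii) Put $m'=L^{-1/2}m+e^{-\alpha L}$. By the pigeonhole principle, the middle third of each gap contains a unit interval on which the $H^N$ norm of $\psi$ is at most $Cm'$. Cutting off in these intervals gives

$$\psi=\sum_j\psi^j+O(m')\quad\text{in }H^N,$$

where the $\psi^j$ have ordered disjoint supports and $\psi^j=Q_j+O(m+e^{-\alpha L})$.

Write $V_j=V_{\psi^j}$. For $\tilde\psi=\sum\psi^j$, the substitution in (15) holds exactly as a formal series in $1/z$. One replaces $(z-\zeta_j)^{-1}Q_j$ by $(z-V_j)^{-1}\psi^j$, and $2\eta_l/(z-\zeta_l)$ by $\langle\psi^l,(z-V_l)^{-1}\psi^l\rangle$. Multiplying by $q(z)$ and taking the coefficient of $z^{-1}$ gives

$$q(V_{\tilde\psi})\tilde\psi=\sum_jq_j(V_j)\psi^j,$$

where $q_j$ is the polynomial part of $q\beta_j$. Only powers of $V$ up to $N$ enter this identity. The summands have disjoint supports, so

$$\|q_j(V_j)\psi^j\|\le\|W\|+Cm' .$$

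The polynomial $q_j$ is close to $\prod_{l<j}(z+\zeta_l^*)\prod_{l\ge j}(z-\zeta_l)$. It has one root $z_j$ near $\zeta_j$, and its other roots stay away from $i\mathbb R\cup\{\zeta_j\}$.

The skew-adjoint part of $V_{Q_j}$ has $Q_j$ as an eigenvector. Hence $V_{Q_j}$ is normal, with spectrum in $i\mathbb R\cup\{\zeta_j\}$. Also $V_j-V_{Q_j}$ is small in operator norm on $L^2$. So at each of the other $N-1$ roots $z$, the operator $V_j-z$ has a uniformly bounded inverse. Since $V_j-\partial_x$ is of order zero, each inverse gains one derivative. Therefore

$$\|(V_j-z_j)\psi^j\|_{H^{N-1}}\le C(\|W\|+m').$$

Removing the component along $\psi^j$ gives the same bound for $Z(\psi^j)$. By Lemma 2, the chain $R'=\sum Q[\psi^j]$ satisfies

$$\|\psi-R'\|_{H^N}\le C\big(\|W\|+L^{-1/2}m+e^{-\alpha L}\big).$$

For large $L$, either $R$ already satisfies the bound in (ii), or $R'$ halves the distance to $\psi$. Repeat until the bound holds. The parameter changes sum geometrically. ∎

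*Proof of Theorem 2.* **Step 1: the equation for $W$.** By Lemma 1, $(\partial_t-P)V^k\psi=\epsilon K_k$, where

$$K_0=2\kappa\psi,\qquad K_{k+1}=VK_k+BV^k\psi .$$

So the Gram matrix of $\psi,\dots,V^N\psi$ has derivative $O(\epsilon)$. Near a chain, the coefficients of $q$ then also have derivative $O(\epsilon)$. It follows that $(\partial_t-P)W=O(\epsilon)$ in $L^2$. By orthogonality,

$$\frac d{dt}\|W\|^2=2\epsilon\operatorname{Re}\langle W,\mathcal K\rangle, \tag{16}$$

where $\mathcal K$ is the combination of the $K_k$ with the coefficients of $q$. For $\epsilon=0$ the norm $\|W\|$ is constant. Letting $t\to\infty$ in Lemma 4(i) shows that $W(\Psi)=0$.

Up to $O(e^{-\alpha L})$, the operators $V_R$, $B_R$ and multiplication by $\kappa_R$ preserve the class of sums $\sum_jf_j(\sigma_j)Q_j$ with polynomial $f_j$. This follows from $\sigma_x=\eta(1-\sigma^2)$ and $|Q|^2dx=\eta\,d\sigma$. Hence, in the setting of Lemma 4,

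$$\mathcal K=\sum_jf_j(\sigma_j)Q_j+O(m+e^{-\alpha L})\quad\text{in }L^2. \tag{17}$$

The coefficients of the $f_j$ depend smoothly on the amplitudes, wave numbers and gains $g$ of the chain.

**Step 2: the radiation stays small.** Fix $\tau_1<\tau_*$ and a large integer $k_0$. Constants may depend on $\tau_1$, and depend on $k_0$ only where indicated. By continuous dependence, $\|\psi(k_0)-\Psi(k_0)\|_{H^N}\le C_{k_0}\sqrt\epsilon$. Thus $\|W(k_0)\|\le C_{k_0}\sqrt\epsilon$.

We argue by induction over the integers $k\in[k_0,\tau_1/\epsilon]$. The hypothesis has three parts:

- $\psi(k)$ is within $m_k=C(\|W(k)\|+e^{-\alpha k})$ of a chain $R^k$, and $m_k$ is small.
- The amplitudes and wave numbers of $R^k$ lie in a fixed small neighbourhood of $\eta_j(\epsilon k)$ and $\xi_j$.
- Its centres divided by $k$ lie in a fixed small neighbourhood of $2\xi_j$.

On $[k,k+1]$, the solution stays within $C(m_k+\epsilon)$ of the sum of the freely evolved solitons of $R^k$. Lemma 4 provides $R^{k+1}$, whose parameters differ from the evolved ones by $O(m_k+\epsilon)$.

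Let $\Phi^k$ be the sum of the correctors for the polynomials in (17) associated with $R^k$. Put $\ell_k=2\operatorname{Re}\langle W(k),\Phi^k\rangle$, so that $|\ell_k|\le C\|W(k)\|$. By Lemma 4(i), $\langle W,Q_j\rangle=O(\|W\|(m_k+\epsilon))$, so the constants $\bar f_j$ in (8) contribute only errors of this size. Combining (8), (16) and (17),

$$\Big[\|W\|^2-\epsilon\ell\Big]_k^{k+1}\le C\epsilon\big(\|W(k)\|^2+\epsilon+e^{-\alpha k}\big).$$

The discrete Gronwall inequality gives $\|W(k)\|^2\le C_{k_0}\epsilon$. Thus $\psi(t)$ is within

$$m(t)=C_{k_0}\sqrt\epsilon+Ce^{-\alpha t}$$

of a chain.

**Step 3: the parameters.** Choose smooth functions $\chi_j$ with bounded support, equal to $1$ near $2\xi_j$ and to $0$ near the other velocities. Put

$$S_j=\int\chi_j(x/t)\,\psi\psi^\dagger dx,\qquad \Pi_j=\int\chi_j(x/t)\operatorname{Im}\psi^\dagger\psi_x\,dx .$$

Up to $O(m)$, these equal $2\eta pp^\dagger$ and $2\eta\xi$ for the $j$th soliton of the chain. Equation (5) gives the local laws

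$$(\psi\psi^\dagger)_t=i(\psi_x\psi^\dagger-\psi\psi_x^\dagger)_x+4\epsilon\kappa\,\psi\psi^\dagger,$$

$$(\operatorname{Im}\psi^\dagger\psi_x)_t=\left(\tfrac12\rho_{xx}-2|\psi_x|^2+\rho^2\right)_x+4\epsilon\kappa\operatorname{Im}\psi^\dagger\psi_x .$$

Where $\chi_j'(x/t)\ne0$, the solution is $O(m)$ in $H^1$. Therefore

$$\frac d{dt}(S_j,\Pi_j)=\tfrac23\epsilon\operatorname{tr}(\Gamma S_j)\operatorname{tr}(S_j)\,(S_j,\Pi_j)+O\big(\epsilon m+m^2/t\big). \tag{18}$$

The error integrates over $[k_0,\tau_1/\epsilon]$ to at most $C_{k_0}(\sqrt\epsilon+\epsilon|\log\epsilon|)+Ce^{-\alpha k_0}$. Without the error, (18) has the solution

$$(S_j,\Pi_j)=2\eta_j(\epsilon t)\,(p_jp_j^\dagger,\ \xi_j).$$

Apply Gronwall's inequality in the variable $\epsilon t$. The deviation from this solution tends uniformly to zero if first $\epsilon\to0$ and then $k_0\to\infty$.

In each unit step, a centre advances by twice its wave number, up to $O(m+\epsilon)$. Summing these steps shows that the centres satisfy the induction hypothesis as well. The induction therefore closes for large $k_0$ and small $\epsilon$. Since $k_0$ is arbitrary, (a) follows.

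**Step 4: collapse.** As $\tau_1\uparrow\tau_*$, the amplitude $\eta_J(\tau_1)$ tends to infinity and the others stay bounded. Use the symmetries to normalize soliton $J$ at time $\tau_1/\epsilon$. The other solitons then have $H^1$ norm $O(\eta_J(\tau_1)^{-1/2})$, with a constant independent of $\tau_1$. Hence, at that time,

$$\delta+|\bar g-g_J|\le C\eta_J(\tau_1)^{-1/2}+o(1).$$

For $\tau_1$ close to $\tau_*$ and $\epsilon$ small, Proposition 1 applies with $\gamma=g_J/2$. It gives finite-time blow-up at the stated rate, with

$$0<\epsilon T^*-\tau_1\le C\eta_J(\tau_1)^{-2}.$$

Letting $\epsilon\to0$ and then $\tau_1\to\tau_*$ proves (b). ∎

### 3.4 Switching by four wave mixing

Let $b\ne d$ be real, so that (6) holds. Take $N=2$, with incoming polarizations $p_j^-=(\cos\vartheta_j,\sin\vartheta_j)^T$ in the variables of (5). Both are neutral, so either soliton alone propagates unchanged. Put $\vartheta=\vartheta_2-\vartheta_1$ and

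$$\Theta=\frac{2\operatorname{sgn}(d-b)\,(\xi_1-\xi_2)\sin2\vartheta}{(\eta_1-\eta_2)^2+(\xi_1-\xi_2)^2+4\eta_1\eta_2\cos^2\vartheta}.$$

**Corollary 2.** *Suppose that the incoming polarizations are neither parallel nor perpendicular. For small $\epsilon$, every solution as in Theorem 2 blows up in finite time. If $\Theta>0$, soliton $J=1$ is amplified and soliton 2 is damped. If $\Theta<0$, soliton $J=2$ is amplified and soliton 1 is damped. Moreover,*

$$\epsilon T^*\to\frac{3}{16\,|\Theta|\,\eta_1\eta_2\,\eta_J}.$$

*Exchanging $b$ and $d$ exchanges the roles of the two solitons.*

*Proof.* For $\xi_1<\xi_2$, Manakov's collision formula [1,3] reads, in our notation,

$$p_1\ \propto\ p_1^-+\frac{2\eta_2}{\zeta_1-\zeta_2}\big(p_2^{-\dagger}p_1^-\big)\,p_2^- .$$

The right side has squared norm $1+4\eta_1\eta_2\cos^2\vartheta/|\zeta_1-\zeta_2|^2$. By (6), $p_1^{-\dagger}\Gamma p_2^-=i\operatorname{sgn}(d-b)\sin\vartheta$. Hence $g_1=\Theta\eta_2$.

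The Manakov flow conserves $\int\Psi^\dagger\Gamma\Psi$, which is zero for neutral incoming solitons. So $g_1\eta_1+g_2\eta_2=0$ and $g_2=-\Theta\eta_1$. Theorem 2 now applies. Exchanging $b$ and $d$ preserves $H$ and $\epsilon$ and reverses the sign of $\Theta$. ∎

## 4. Discussion

For $d\ne b^*$, the mismatch of the FWM coefficients acts as a polarization-dependent gain. The only solutions that stay bounded are those with one fixed neutral polarization, so there are no exact shape-changing multi-solitons. The medium can nevertheless control the light. A collision turns two neutral solitons towards opposite signs of the gain, and the sign of $d-b$ selects the one that grows. In the Manakov model, by contrast, each soliton keeps its power.

Two limitations remain. Theorem 1 covers all $d\ne b^*$ but does not decide between finite-time and infinite-time blow-up. Theorem 2 decides this only for positive definite $H$, small $\epsilon$, a unique leading soliton, and data within $\sqrt\epsilon$ of a Manakov multi-soliton. Whether every collision in Corollary 1 collapses in finite time is left open.
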